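\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{core}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\begin{center}
{\Large\bf The Full Crank of $k$-Marked Dyson Symbols and\\[4pt]
Congruences Modulo Powers of Any Prime}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 6mm\noindent{\bf Abstract.}
Let $NC_k(j,t;n)$ count the $k$-marked Dyson symbols of $n$ whose full crank is $j$ modulo $t$. Chen, Ji and Shen found arithmetic progressions on which all the $NC_k(j,p^r;n)$ are divisible by $p^r$, provided that $p\geq5$ is prime and $k\leq(p+1)/2$. We determine all triples $(k,t,p)$ for which the functions $NC_k(j,t;n)$ have simultaneous congruences modulo every power of the prime $p$. This happens if and only if either $p\geq5$, or $k\geq2$ and $t$ has the form $p^a$ or $2p^a$. We also show that for every $k\geq1$ the symmetrized crank moment $\mu_{2k}(n)$ has congruences modulo every positive integer, on infinitely many non-nested arithmetic progressions.

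\section{Introduction}

The crank of Andrews and Garvan \cite{AG} is the partition statistic that accounts for all three of Ramanujan's congruences for $p(n)$. For $n\neq1$, the number $M(m,n)$ of partitions of $n$ with crank $m$ is given by
\begin{equation}\label{gf}
\sum_{n\geq0}\sum_{m\in\Z}M(m,n)w^mq^n=\prod_{n\geq1}\frac{1-q^n}{(1-wq^n)(1-w^{-1}q^n)},
\end{equation}
and this identity serves as the definition of $M(m,1)$. Garvan \cite{Garvan} studied the symmetrized moments
\[
\mu_{2k}(n)=\sum_{m\in\Z}\binom{m+k-1}{2k}M(m,n).
\]

The corresponding moments of ranks count the marked Durfee symbols of Andrews \cite{Andrews}, and Bringmann, Garvan and Mahlburg \cite{BGM} obtained congruences for them modulo powers of primes greater than $3$. Chen, Ji and Shen \cite{CJS} developed the parallel theory for cranks. They defined $k$-marked Dyson symbols and their full crank. By \cite[Theorem 4.3]{CJS}, the number of such symbols of $n\geq2$ with full crank congruent to $j$ modulo $t$ is
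\begin{equation}\label{nc}
NC_k(j,t;n)=\sum_{m\equiv j\ (\mathrm{mod}\ t)}\binom{m+k-2}{2k-2}M(m,n).
\end{equation}
This is the only fact about Dyson symbols that we use, and we adopt it as a definition for $n=0,1$. Summing over $j$ gives $\mu_{2k-2}(n)$, where $\mu_0(n)=p(n)$.

Call a triple $(k,t,R)$ of positive integers {\it admissible} if there is an arithmetic progression $An+B$ such that
\begin{equation}\label{cong}
NC_k(j,t;An+B)\equiv0\pmod R\qquad\text{for all $j$ and all $n\geq0$.}
\end{equation}
The main congruence theorem of \cite{CJS} says that $(k,p^r,p^r)$ is admissible for primes $p\geq5$ and $k\leq(p+1)/2$. It yields congruences for $\mu_{2k}(n)$ modulo $p^r$ when $k\leq(p-1)/2$. Its proof rests on Mahlburg's congruences for the crank \cite{Mahlburg}, which Zhang and Zhang \cite{ZZ} later extended to other crank-type functions.

Crank moments have also been studied through quasimodular forms, beginning with Atkin and Garvan \cite{AtG}. Rhoades \cite{Rhoades} treated twisted moments and obtained congruences for infinitely many primes; see also Kang \cite{Kang}. Wang and Yang \cite{WY} gave explicit congruences for moments of small order modulo powers of primes $p\geq5$, and Williams \cite{Williams} related moments to $p(n)$ modulo prime powers. The primes $2$ and $3$ behave differently. Radu \cite{Radu} proved that $p(n)$ does not vanish identically modulo $2$ or modulo $3$ on any arithmetic progression, and Ahlgren and Kim \cite{AK} extended this to many other modular forms. On the other hand, Dyson's identity $\mu_2(n)=np(n)$ \cite{Dyson} gives congruences for the second moment to every modulus.

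In this paper we decide exactly when \eqref{cong} can be achieved modulo all powers of a prime. Let $t_p$ be the largest divisor of $t$ prime to $p$. We prove in Theorem \ref{class} that
\begin{equation}\label{iff}
(k,t,p^r)\text{ is admissible for all }r
\quad\Longleftrightarrow\quad
p\geq5,\ \text{ or }\ k\geq2\text{ and }t_p\leq2 .
\end{equation}
Congruences for different primes can be combined (Theorem \ref{exist}). In particular, the theorem of Chen, Ji and Shen holds for all $k$ and all primes $p$, except when $k=1$ and $p\leq3$, where it is false. Moreover, for all positive integers $k$ and $R$ we have
\[
\mu_{2k}(An+B)\equiv0\pmod R
\]
on infinitely many non-nested progressions. When $k\geq2$ and the condition in \eqref{iff} fails, we do not compute the largest admissible power of $p$. Theorem \ref{unb} shows that it need not be bounded as $k$ varies.

For $p\geq5$ our argument applies a theorem of Treneer \cite{Treneer}, in the spirit of \cite{BGM,Rhoades}. The main work concerns $p=2,3$. There the existence of congruences comes from comparing the moments with polynomial multiples of $p(n)$ and of its twisted analogues. For the converse we follow Radu's idea of carrying a congruence to the cusp $0$. Since several weights are mixed, this leads to two polynomials that would need a common zero, and we show that they have none.

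\section{Twisted moments of cranks}

This section collects the properties of the generating function \eqref{gf} that are needed later. Put $q=e^{2\pi i\tau}$, $\Theta=q\,d/dq$, and
\[
C_n(z)=\sum_mM(m,n)e^{2imz},\qquad \Psi_n(z)=\frac{C_n(z)}{\sin z},\qquad
\Psi(z;\tau)=\sum_{n\geq0}\Psi_n(z)q^{n-1/24}.
\]
By \eqref{gf}, $\Psi=2\eta(\tau)^2/\theta_1(z;\tau)$, where $\theta_1$ is Jacobi's odd theta function. Let $\gamma=\left(\begin{smallmatrix}h&*\\c&\delta\end{smallmatrix}\right)\in SL_2(\Z)$ with $c>0$, let $J=c\tau+\delta$, and let $\lambda,\lambda'\in\Z$. The classical laws for $\eta$ and $\theta_1$ give
\begin{align}
\Psi(z;\gamma\tau)&=\varepsilon^{-1}J^{1/2}e^{-icJz^2/\pi}\Psi(Jz;\tau),\label{mod}\\
\Psi(z+\pi\lambda\tau+\pi\lambda';\tau)&=(-1)^{\lambda+\lambda'}e^{\pi i\lambda^2\tau+2i\lambda z}\Psi(z;\tau).\label{ell}
\end{align}
Here $\varepsilon=\exp\bigl(\pi i(\frac{h+\delta}{12c}-s(\delta,c)-\frac14)\bigr)$ is the multiplier of $\eta$, and $s(\delta,c)$ is the Dedekind sum.

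Throughout, $\alpha=\pi a/\ell$ with $0\leq a<\ell$ and $\gcd(a,\ell)=1$, so that $\zeta=e^{2i\alpha}$ has order $\ell$. Write
\[
\Psi(\alpha+\phi;\tau)=\sum_vF_v(\tau)\phi^v,\qquad F_v(\tau)=\sum_{n\geq0}f_v(n)q^{n-1/24}.
\]
Let $F$ be the first of these coefficients, that is, $F=F_{-1}=1/\eta$ if $\ell=1$ and $F=F_0$ otherwise. It has no zero in the upper half plane. The twisted moment
\[
M_v(\zeta;n)=\sum_m m^v\zeta^mM(m,n)
\]
is a constant times the coefficient of $\phi^v$ in $\sin(\alpha+\phi)\Psi_n(\alpha+\phi)$.

All modular forms below have algebraic coefficients. We use the standard facts that such forms on congruence subgroups have bounded denominators, and that their components with Nebentypus again have algebraic coefficients. A quasimodular form of weight $\kappa$ is a finite sum $\sum g_jE_2^j$, with $g_j$ modular of weight $\kappa-2j$. We assign to $\Theta^mF_v$ the weight $v+2m+\frac12$. The following is a version of the quasimodularity found in \cite{AtG,Rhoades}.

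\begin{thm}\label{quasi}
The function $F(24\tau)$ is a weakly holomorphic modular form on $\Gamma_1(576\ell^2)$, and some power of $F$ is modular on $\Gamma_1(\ell)$. Each quotient $\Theta^mF_v/F$ is a holomorphic quasimodular form on $\Gamma_1(\ell)$, whose weight is the difference of the assigned weights.
\end{thm}

\begin{proof}
For $\gamma\in\Gamma_1(\ell)$ put $\lambda=ac/\ell$ and $\lambda'=a(\delta-1)/\ell$. By \eqref{mod} and \eqref{ell},
\[
\Psi(\alpha+\phi/J;\gamma\tau)=\varepsilon^{-1}(-1)^{\lambda+\lambda'}e^{i\lambda\delta\alpha}J^{1/2}e^{-ic\phi^2/(\pi J)}\Psi(\alpha+\phi;\tau).
\]
Thus $\eta F$ is modular on $\Gamma_1(2\ell^2)$, and the first two assertions follow. Since $E_2(\gamma\tau)=J^2E_2(\tau)+6cJ/(\pi i)$, the coefficients of $e^{-E_2\phi^2/6}\Psi(\alpha+\phi;\tau)/F$ as a series in $\phi$ are modular on $\Gamma_1(\ell)$. They are bounded at the cusps by \eqref{mod}, \eqref{ell} and \eqref{gf}. This settles $m=0$. The general case follows because $\Theta$ preserves quasimodular forms and the logarithmic derivative $\Theta F/F$ is quasimodular of weight $2$.
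\end{proof}

The full crank function can be recovered from $C_n$ by a residue. We always write $K=k-1$, and we define
\[
\Lambda(g)=\Lambda_K(g)=\Res_{\phi=0}\frac{g(\phi)}{\sin^{2K+1}\phi}.
\]
This functional involves finitely many Taylor coefficients of $g$, and it vanishes on odd functions. The substitution $w=e^{2i\phi}$ gives
\begin{equation}\label{resw}
\Lambda\bigl(e^{-i\phi}g(e^{2i\phi})\bigr)=(-4)^K\Res_{w=1}\frac{w^{k-2}g(w)}{(w-1)^{2k-1}}.
\end{equation}
Take $g$ to be a power of $w$. Using \eqref{nc} and $M(-m,n)=M(m,n)$, we obtain
\begin{align}
\Lambda(e^{iX\phi})&=\frac1{(2K)!}\prod_{j=1}^K\bigl((2j-1)^2-X^2\bigr),\label{expo}\\
\Lambda\bigl(e^{\mp i\phi}C_n(\alpha+\phi)\bigr)&=(-4)^K\sum_{j=0}^{t-1}NC_k(j,t;n)\zeta^{\pm j}\qquad(\ell\mid t).\label{ncres}
\end{align}

We also need expansions at cusps. Suppose that $G$ has weight $\kappa$ and that $\tau^{-\kappa}G(-1/\tau)$ is a polynomial in $1/\tau$ whose coefficients are Laurent series in a fractional power of $q$. We denote the constant term of this polynomial by $G^*$. This operation is multiplicative, and it commutes with $\Theta$, which raises the weight by $2$. We have $E_2^*=E_2$ and $\eta^*=e^{-\pi i/4}\eta$. For $x\in\Q$ put
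\[
Y_x(\phi)=\sum_v\bigl(F_v(\tau+x)\bigr)^*\phi^v .
\]

\begin{thm}\label{cusp}
Let $x=h/c$ with $c>0$ and $h\delta\equiv1\pmod c$. Let $\beta$ be the distance from $\lambda=ac/\ell$ to the nearest integer. The least exponent of $q$ in $Y_x(\phi)$ is
\begin{equation}\label{order}
-\frac{1-12\beta(1-\beta)}{24c^2}.
\end{equation}
If $\ell\mid c$, the corresponding coefficient is
\begin{equation}\label{lead}
c^{-1/2}(-1)^\lambda e^{\pi i(\frac14+s(\delta,c)-\frac h{12c})+i\lambda\delta\alpha}\csc(\delta\alpha+\phi/c).
\end{equation}
If $x=0$, $a=1$ and $\ell\geq3$, it is $-2ie^{\pi i/4}e^{i(1-2/\ell)\phi}$.
\end{thm}

\begin{proof}
We have $x-1/\tau=\gamma\tau'$, where $\tau'=\tau/c^2-\delta/c$ and $c\tau'+\delta=\tau/c$. By \eqref{mod},
\[
\tau^{-1/2}\Psi\Bigl(\alpha+\frac\phi\tau;x-\frac1\tau\Bigr)
=\varepsilon^{-1}c^{-1/2}e^{-i(\tau\alpha^2+2\alpha\phi+\phi^2/\tau)/\pi}\,
\Psi\Bigl(\pi\lambda\tau'+\delta\alpha+\frac\phi c;\tau'\Bigr).
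\]
Deleting the term $\phi^2/\tau$ on the right gives $Y_x(\phi)$. Now use \eqref{ell} to move $\lambda$ into $[0,1)$. After this shift, \eqref{gf} shows that the leading term of $\Psi(z;\tau')$ is that of $e^{-\pi i\tau'/12}\csc z$. When $\beta\neq0$, the leading term of $\csc z$ is $-2ie^{iz}$. The three assertions follow.
\end{proof}

\section{Congruences for $NC_k(j,t;n)$ and $\mu_{2k}(n)$}

The aim of this section is the following existence theorem.

\begin{thm}\label{exist}
Let $k,t,R$ be positive integers. For each $p\in\{2,3\}$ that divides $R$, assume that $k\geq2$ and $t_p\leq2$. Then \eqref{cong} holds on infinitely many non-nested arithmetic progressions.
\end{thm}

The case $t=1$ concerns the moments.

\begin{core}
For all positive integers $k$ and $R$, the congruence $\mu_{2k}(An+B)\equiv0\pmod R$ holds on infinitely many non-nested arithmetic progressions.
\end{core}

Fix a prime $p$ and an embedding of $\overline\Q\subset\mathbb C$ in $\overline\Q_p$. Congruences between algebraic numbers are taken with respect to this embedding. Call a sequence $b(n)$ {\it negligible} if, for all positive integers $r$ and $N$, we have $b(n)\equiv0\pmod{p^r}$ on some residue class whose modulus is greater than $1$ and prime to $N$. By the Chinese remainder theorem, a finite sum of negligible sequences is negligible. The property is also preserved by multiplication by a polynomial in $n$ and by uniform $p$-adic limits. We write $b(n)\sim b'(n)$ if the difference is negligible. For series in $\phi$, this is meant coefficient by coefficient.

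For $p\geq5$, negligible sequences are supplied by \cite[Theorem 1.1]{Treneer}.

\begin{thm}[Treneer]\label{tren}
Let $\sum b(n)q^n$ be a weakly holomorphic form of half-integral weight on $\Gamma_0(N)$ with Nebentypus, whose coefficients are integers of a number field. Let $p\nmid N$ be an odd prime. If $m$ is sufficiently large, then for each $r$ there are infinitely many primes $Q$ such that $b(Q^3p^mn)\equiv0\pmod{p^r}$ for all $n$ prime to $Qp$.
\end{thm}

The next theorem holds for every prime $p$. Its proof uses the periodicity of the Hecke recurrence, an idea that appears in Yang's work \cite{Yang} on $p(n)$.

\begin{thm}\label{hecke}
If $g=\sum b(n)q^n$ is a holomorphic modular form of weight $\lambda+\frac12$ on $\Gamma_1(4N)$, with $\lambda\in\Z$, then $b(24n-1)$ is negligible.
\end{thm}

\begin{proof}
We may assume that $g$ has Nebentypus $\chi$, and that its coefficients and the values of $\chi$ lie in the valuation ring $\mathcal O$ of a number field at the chosen place. The forms of this weight, level and character with coefficients in $\mathcal O$ make up a finitely generated $\mathcal O$-module $\mathcal L$. Take any prime $Q\nmid6pN$, and put $T=T(Q^2)$ and $u=\chi(Q^2)Q^{2\lambda-1}$. Define
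\[
g_0=0,\qquad g_1=g,\qquad g_{j+1}=Tg_j-ug_{j-1}.
\]
Fix $n$ prime to $Q$. For $j\geq1$, let $\pi_j$ send a form to its coefficient of index $Q^{2j-1}n$, and let $\pi_0=0$. The formula for $T(Q^2)$ gives $\pi_jT=\pi_{j+1}+u\pi_{j-1}$. Hence $\pi_j(g)=\pi_1(g_j)$.

Since $u$ is a unit, the map $(y,y')\mapsto(y',Ty'-uy)$ permutes the finite set $(\mathcal L/p^r\mathcal L)^2$. So $g_j\in p^r\mathcal L$ for some $j\geq1$. Then $b(24n-1)\equiv0\pmod{p^r}$ whenever $24n-1\equiv Q^{2j-1}\pmod{Q^{2j}}$.
\end{proof}

For small $\ell$ we can now describe all the moments up to negligible sequences.

\begin{thm}\label{model}
Write $\sigma^2=1-24n$. Then
\begin{equation}\label{m1}
\Psi_n(\phi)\sim p(n)\,\sigma\csc\sigma\phi .
\end{equation}
For $\ell=2,3,4$ there are $p$-adically bounded sequences $u_0(n)$ and $u_1(n)$, with $u_1=0$ when $\ell=2$, such that
\begin{equation}\label{m2}
\Psi_n(\alpha+\phi)\sim\sum_{\pm}\Bigl(u_0(n)\pm\frac{u_1(n)}\sigma\Bigr)\csc(\alpha\pm\sigma\phi).
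\end{equation}
Only nonnegative even powers of $\sigma$ occur on the right-hand sides.
\end{thm}

\begin{proof}
We have $\csc(\alpha+\phi)=\sum_vf_v(0)\phi^v$. For $\ell=1$ only odd $v$ occur in $\Psi(\alpha+\phi;\tau)$, and for $\ell=2$ only even $v$ occur. Given an index $v$ that occurs, let $v_0\in\{-1,0,1\}$ be the least such index of the same parity. Then $f_{v_0}(0)\neq0$. It suffices to prove that
\begin{equation}\label{fv}
f_v(n)\sim\frac{f_v(0)}{f_{v_0}(0)}(1-24n)^{(v-v_0)/2}f_{v_0}(n),
\end{equation}
since for $\ell\geq2$ we may then take $u_{v_0}(n)=f_{v_0}(n)/(2f_{v_0}(0))$.

Multiplication by $1-24n$ corresponds to the operator $-24\Theta$. By Theorem \ref{quasi}, the difference of the two sides of \eqref{fv} has generating function $Fg$. Here $g=\sum_{j=0}^mg_jE_2^j$ is a quasimodular form of a single weight on $\Gamma_1(\ell)$, with constant term zero.

Serre \cite{Serre} proved that $E_2$ is a $p$-adic modular form of weight $2$ for every $p$. That is, $E_2$ is a uniform $p$-adic limit of modular forms $G$ on $SL_2(\Z)$ with rational coefficients and weights $\kappa+2$, where $(p-1)\mid\kappa$ and $\kappa\to0$ in $\Z_p$. We normalize each $G$ to have constant term $1$. By the Clausen--von Staudt theorem, $E_\kappa\to1$. Thus $g$ is the uniform limit of the holomorphic modular forms
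\[
\tilde g=\sum_{j=0}^mg_jG^jE_\kappa^{m-j}
\]
on $\Gamma_1(\ell)$, each of which has constant term zero.

As $\ell\leq4$, every cusp $h/c$ with $\ell\mid c$ is equivalent to $\infty$ under $\Gamma_1(\ell)$, so $F\tilde g$ vanishes there. At the other cusps $\beta\geq\frac14$, and $F$ itself vanishes by \eqref{order}. Therefore Theorem \ref{hecke} applies to $(F\tilde g)(24\tau)$. Passing to the limit proves \eqref{fv}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
Let $p^r$ exactly divide $R$. We claim that there is a residue class modulo a power of $p$ on which each $NC_k(j,t;n)$ is congruent modulo $p^r$ to a negligible sequence.

By Mahler's theorem, the indicator function of the class $j$ modulo $t/t_p$ is congruent modulo $p^r$, on all of $\Z$, to a polynomial with rational coefficients. The class $j$ modulo $t_p$ can be detected by roots of unity. So by \eqref{nc}, $NC_k(j,t;n)$ is congruent modulo $p^r$ to a fixed finite linear combination of moments $M_v(\zeta;n)$ with $\zeta^{t_p}=1$. If $k\geq2$, only $v\geq1$ occurs, because the binomial coefficient in \eqref{nc} vanishes at $m=0$. There are two cases.

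\smallskip\noindent Case 1: $p\geq5$. Each moment is a linear combination of the sequences $f_v(n)$. If $g$ is modular of weight $\kappa$, then $\Theta^mg$ is a polynomial in $E_2$ with modular coefficients and leading term
\[
\kappa(\kappa+1)\cdots(\kappa+m-1)\,g\,(E_2/12)^m.
\]
The constant is nonzero for $\kappa\notin\Z$. By Theorem \ref{quasi} and induction on the degree in $E_2$, each $F_v$ is a finite sum $\sum_m\Theta^m(Fg_m)$, with $g_m$ modular on $\Gamma_1(\ell)$. The forms $(Fg_m)(24\tau)$ have level $576\ell^2$, which is prime to $p$. We apply Theorem \ref{tren} to suitable multiples of their finitely many components with Nebentypus. This proves the claim on the class $24n-1\equiv p^b\pmod{p^{b+1}}$ for large $b$.

\smallskip\noindent Case 2: $p\leq3$. Now $\zeta=\pm1$ and $v\geq1$. Theorem \ref{model} gives
\[
C_n(\phi)\sim p(n)\frac{\sigma\sin\phi}{\sin\sigma\phi},\qquad
C_n\Bigl(\frac\pi2+\phi\Bigr)\sim2u_0(n)\frac{\cos\phi}{\cos\sigma\phi}.
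\]
Both fractions equal $1$ when $n=0$. So the coefficient of $\phi^v$ in either fraction is a polynomial in $n$ without constant term. The claim follows on the class $n\equiv0\pmod{p^b}$ for large $b$.

\smallskip
Intersect these classes over all $p\mid R$, obtaining a class modulo some $A_0$. By the definition of a negligible sequence, \eqref{cong} holds on a subclass of modulus $A_0A_1$, where $A_1>1$ can be chosen prime to any given integer. An infinite sequence of pairwise coprime choices of $A_1$ gives non-nested progressions.
\end{proof}

Theorem \ref{model} also restricts the progressions that can occur. For $K\geq1$, define a polynomial $P_K\in\Q[X]$ by
\[
P_K(\sigma^2)=\Lambda_K(\sigma\cos\phi\,\sin\phi\,\csc\sigma\phi).
\]
By \eqref{ncres} and \eqref{m1},
\begin{equation}\label{mup}
(-4)^K\mu_{2K}(n)\sim P_K(1-24n)\,p(n).
\end{equation}
For example, $P_1=(X-1)/6$ and $P_2=(X-1)(7X+17)/360$. Thus $\mu_2(n)\sim np(n)$, in agreement with Dyson's identity, and $\mu_4(n)\sim n(7n-1)p(n)/10$.

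\begin{core}\label{first}
Let $p\in\{2,3\}$ and $K\geq1$. If $\mu_{2K}(An+B)\equiv0\pmod{p^r}$ for all $n\geq0$, then $P_K(1-24B)\equiv0\pmod{p^r}$.
\end{core}

\begin{proof}
On a suitable subprogression, $P_K(1-24n)\equiv P_K(1-24B)$ and the two sides of \eqref{mup} are congruent, both modulo $p^r$. By Radu's theorem \cite{Radu}, this subprogression contains an $n$ for which $p(n)$ is prime to $p$.
\end{proof}

\section{The zeros of $P_K$}

In this section we show that $P_K$ has no zero in common with certain polynomials that arise from the twisted moments. We work over $\mathbb C$. Put
\[
\nu=2K+1,\qquad W(\alpha)=\Lambda_K\bigl(\csc(\alpha+\sigma\phi)\bigr).
\]

\begin{thm}\label{nonzero}
Let $K\geq1$ and $P_K(\sigma^2)=0$. Let $\ell\in\{3,4,5,7,11\}$, and let $\kappa_j$, for $1\leq j<\ell/2$, be numbers with $|\kappa_j|\leq1$. Assume that $\kappa_1\neq0$, and that $|\kappa_1|\geq0.4$ if $\ell\geq5$. Then
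\[
\sum_{1\leq j<\ell/2}\kappa_jW(\pi j/\ell)\neq0 .
\]
\end{thm}

The proof has two steps. We first locate $\sigma$, and then estimate $W$.

\begin{thm}\label{zeros}
For $K\geq1$ the polynomial $P_K$ has degree $K$, and its only positive zero is $1$. All its other zeros have modulus at least $1.69$.
\end{thm}

\begin{thm}\label{est}
Let $0<\alpha<\pi/2$. If $\sigma=\pm1$, then $W(\alpha)=\csc^\nu\alpha$. If $|\sigma|\geq1$, then
\begin{equation}\label{up}
|W(\alpha)|\leq|\sigma|^{2K}\csc^\nu\alpha .
\end{equation}
If $|\sigma|\geq1.3$ and $\alpha\leq\pi/3$, then
\begin{equation}\label{low}
|W(\alpha)|\geq|\sigma|^{2K}\Bigl(\bigl(1.3\sinh(\alpha/1.3)\bigr)^{-\nu}-1.1\cdot1.21^{-\nu}\Bigr).
\end{equation}
\end{thm}

\begin{proof}[Proof of Theorem \ref{zeros}]
Write $\csc x=\sum_{j\geq0}b_jx^{2j-1}$. For $j\geq1$ we have
\[
b_j=\frac2{\pi^{2j}}\sum_{n\geq1}\frac{(-1)^{n-1}}{n^{2j}},\qquad\text{so that}\qquad
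b_1=\frac16,\quad b_2=\frac7{360},\quad b_3=\frac{31}{15120}.
\]
Let $P_K=\sum_{j=0}^Kc_jX^j$ and $\omega_j=\Lambda_{K-1}(\phi^{2j})$. Integration by parts gives
\[
c_j=\frac{2j-1}{2K-1}\,b_j\,\omega_{j-1}\qquad(1\leq j\leq K).
\]
By \eqref{expo}, $\omega_j=(2j)!\,\omega_0e_j$, where $\omega_0>0$ and $e_j$ is the $j$-th elementary symmetric function of the numbers $(2m-1)^{-2}$, $1\leq m\leq K-1$. Hence $c_1,\ldots,c_K>0$. Also $P_K(1)=\Lambda(\cos\phi)=0$. This proves the first assertion.

By Newton's inequalities $e_{j-1}^2\geq e_je_{j-2}$, the ratio $e_j/e_{j-1}$ does not decrease when a positive variable is adjoined. Comparison with
\[
\prod_{m\geq1}\Bigl(1+\frac{X^2}{(2m-1)^2}\Bigr)=\cosh\frac{\pi X}2
\]
therefore gives $\omega_j\leq\frac{\pi^2}4\omega_{j-1}$. Since $\pi^2b_{j+1}/b_j\leq64/63$ for $j\geq3$, we obtain
\[
c_2\leq0.864\,c_1,\qquad c_3\leq0.434\,c_2,\qquad c_{j+1}\leq0.356\,c_j\quad(j\geq3),
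\]
where $c_j=0$ for $j>K$. Put $T_j=c_j+\cdots+c_K$. As $0.864(1+0.434/0.644)<1/0.69$, we have $0.69\,T_{j+1}\leq c_j$, and so $T_j\geq1.69\,T_{j+1}$, for all $j\geq1$. Finally,
\[
P_K(X)=(X-1)(T_1+T_2X+\cdots+T_KX^{K-1}).
\]
By the Enestr\"om--Kakeya theorem, the second factor has no zero in $|X|<1.69$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{est}]
The even part of $\csc(\alpha+x)$ is
\[
H(x)=\frac{\sin\alpha\cos x}{\cos^2x-\cos^2\alpha},
\]
and $W(\alpha)=\Lambda(H(\sigma\phi))$ is even in $\sigma$. The function $\csc(\alpha+\phi)\csc^\nu\phi$ has period $\pi$ and decays at $\pm i\infty$. Its residues at $0$ and $-\alpha$ therefore add up to zero, which gives the value at $\sigma=\pm1$.

By the partial fraction expansion of the cosecant, the coefficient of $x^{2j}$ in $H$ is
\[
\sum_{n\geq0}(-1)^n\bigl((n\pi+\alpha)^{-2j-1}+(n\pi+\pi-\alpha)^{-2j-1}\bigr)>0 .
\]
Moreover $\Lambda(\phi^{2j})\geq0$ by \eqref{expo}. So $W(\alpha)$ is a polynomial in $\sigma^2$ of degree $K$ with nonnegative coefficients, and \eqref{up} follows.

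For \eqref{low}, put $S(x)=\sigma\sin(x/\sigma)$, so that $W(\alpha)=\sigma^{2K}\Res_{x=0}H(x)S(x)^{-\nu}$. Let $\mathcal C$ be the square with vertices $\frac\pi2(\pm1\pm i)$. The poles inside $\mathcal C$ are $0$ and $\pm\alpha$, whence
\begin{equation}\label{contour}
\sigma^{-2K}W(\alpha)=S(\alpha)^{-\nu}+\frac1{2\pi i}\int_{\mathcal C}H(x)S(x)^{-\nu}dx .
\end{equation}
The product formula for the sine gives $|S(\alpha)|\leq1.3\sinh(\alpha/1.3)$. On $\mathcal C$ we have $\pi/2\leq|x|\leq\pi/\sqrt2$, and the same formula gives $|S(x)|\geq1.3\sin(|x|/1.3)>1.21$.

On the vertical sides $x=\pm\frac\pi2+iy$ we have
\[
|H(x)|=\frac{\sin\alpha\,|\sinh y|}{\cosh^2y-\sin^2\alpha},
\]
which increases with $\alpha$. The integral of $|H|$ over each of the four half sides is thus at most
\[
\int_1^{\cosh(\pi/2)}\frac{\sqrt3/2}{u^2-3/4}\,du=0.957\ldots<1 .
\]
On the horizontal sides $|\cos x|\geq\sinh(\pi/2)>2.3$, so
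\[
|H(x)|\leq\frac{2.3\sin\alpha}{2.3^2-1+\sin^2\alpha}<0.4 .
\]
Hence $\frac1{2\pi}\int_{\mathcal C}|H|\,|dx|<\frac2\pi+0.4<1.1$, and \eqref{low} follows from \eqref{contour}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonzero}]
By Theorem \ref{zeros}, there are two cases. For $\ell=3,4$ the sum has only one term.

\smallskip\noindent Case 1: $\sigma=\pm1$. Here $W(\pi j/\ell)=\csc^\nu(\pi j/\ell)\neq0$ and $\nu\geq3$. For $\ell=5,7,11$ we have
\[
\sum_{2\leq j<\ell/2}\Bigl(\frac{\sin(\pi/\ell)}{\sin(\pi j/\ell)}\Bigr)^3<0.3,
\]
so the first term outweighs all the others together.

\smallskip\noindent Case 2: $|\sigma|\geq1.3$. Then $K\geq2$ and $\nu\geq5$. We have $1.3\sinh(\pi/(1.3\ell))<\rho_\ell$, where
\[
\rho_3=\rho_4=1.17,\qquad\rho_5=0.66,\qquad\rho_7=0.46,\qquad\rho_{11}=0.29 .
\]
Since $(1.21/1.17)^5>1.1$, the bound \eqref{low} shows that $W(\pi/\ell)\neq0$. This settles $\ell=3,4$. For $\ell=5,7,11$ we have $1.1(\rho_\ell/1.21)^\nu<0.1$, so
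\[
|\kappa_1W(\pi/\ell)|\geq0.36\,|\sigma|^{2K}\rho_\ell^{-\nu}.
\]
In these three cases $\frac{\ell-3}2\bigl(\rho_\ell\csc(2\pi/\ell)\bigr)^5<0.2$. By \eqref{up}, the remaining terms contribute at most $0.2\,|\sigma|^{2K}\rho_\ell^{-\nu}$.
\end{proof}

\section{The obstruction at the primes $2$ and $3$}

We now show that the hypotheses of Theorem \ref{exist} are necessary if all powers of a prime are to be allowed.

\begin{thm}\label{class}
Let $k$ and $t$ be positive integers and let $p$ be a prime. The triple $(k,t,p^r)$ is admissible for all $r$ if and only if $p\geq5$, or $k\geq2$ and $t_p\leq2$.
\end{thm}

Together with Theorem \ref{exist}, this has the following consequence.

\begin{core}
The triple $(k,t,R)$ is admissible for all $R$ if and only if $k\geq2$ and $t\leq2$.
\end{core}

Our generating functions mix several weights, so we need the $q$-expansion principle in the form due to Katz \cite[Chapter V]{Katz2}; see also \cite{Katz1}.

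\begin{thm}[Katz]\label{katz}
Let $p$ be any prime and let $p\nmid N$. For finitely many integers $\kappa$, let $g_\kappa=\sum_jg_{\kappa,j}E_2^j$, where $g_{\kappa,j}$ is weakly holomorphic of weight $\kappa-2j$ on $\Gamma(N)$. If $\sum_\kappa g_\kappa\equiv0\pmod{p^r}$, then
\[
\sum_\kappa d^\kappa g_\kappa^*\equiv0\pmod{p^r}\qquad\text{for all }d\in\Z_p^\times .
\]
\end{thm}

In Katz's language, let $V$ be the ring of generalized $p$-adic modular functions of level $\Gamma(N)$, over a sufficiently large finite extension of $\Z_p$. Then $V[1/p]$ contains the weakly holomorphic forms, and it contains $E_2$ as an element of level one and weight two. An element of $V[1/p]$ lies in $p^rV$ exactly when its $q$-expansion is divisible by $p^r$. The group $\Z_p^\times\times SL_2(\Z/N\Z)$ acts on $V$, with $d$ acting by $d^\kappa$ in weight $\kappa$. Theorem \ref{katz} records the action of $\bigl(d,\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)\bigr)$.

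To apply this at $2$ and $3$, we must keep these primes out of the level.

\begin{thm}\label{level}
Let $\ell\geq2$, $p\nmid\ell A_0$ and $x\in A_0^{-1}\Z$. There is an $N$ prime to $p$ such that each function $\eta(\tau)(\Theta^mF_v)(\tau+x)$ has the form of $g_\kappa$ in Theorem \ref{katz}, with $\kappa=v+2m+1$.
\end{thm}

\begin{proof}
Translation by $x$ carries modular and quasimodular forms on $\Gamma_1(\ell)$ to such forms on $\Gamma(\ell A_0^2)$. By Theorem \ref{quasi}, it is therefore enough to treat $U(\tau)=\eta(\tau)F(\tau+x)$. This is a form of weight one on some congruence subgroup $\Gamma(Np^b)$, where we may assume that $p\nmid N$ and $\ell A_0^2\mid N$. A power of $U$ is modular on $\Gamma(N)$. Hence $\Gamma(N)$ acts on $U$ through a character of
\[
\Gamma(N)/\Gamma(Np^b)\cong SL_2(\Z/p^b\Z).
\]
Since $U(\tau+1)=U(\tau)$, this character is trivial on $\left(\begin{smallmatrix}1&N\\0&1\end{smallmatrix}\right)$. The conjugates of that matrix generate $SL_2(\Z/p^b\Z)$, so the character is trivial.
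\end{proof}

We can now derive a second necessary condition, to be set against Corollary \ref{first}.

\begin{thm}\label{second}
Let $\ell\geq3$ and $A=p^bA_0>B\geq0$, where $p\nmid A_0$ and $\ell\mid A_0$. Assume that \eqref{cong} holds with $t=\ell$ and $R=p^r$. For $D\in\Q$, let $y_D(\phi)$ be the coefficient of $q^{-D/24}$ in
\[
Y(\phi)=\sum_{x\in A_0^{-1}\Z/\Z}e^{-2\pi i(B-1/24)x}\,Y_x(\phi).
\]
If $d\in\Z_p^\times$ and $d^2D=1-24B$, then
\[
\sin2\alpha\cdot\Lambda\bigl(y_D(d\phi)\bigr)\equiv0\pmod{p^r}.
\]
\end{thm}

\begin{proof}
By Mahler's theorem, choose $\chi\in\Q[X]$ congruent modulo $p^r$, on $\Z$, to the indicator function of the class $B$ modulo $p^b$. By \eqref{ncres} and the assumption, for either sign the series
\[
\sum_{n\equiv B\ (\mathrm{mod}\ A_0)}\chi(n)\,\Lambda\bigl(e^{\pm i\phi}C_n(\alpha+\phi)\bigr)q^{n-1/24}
\]
is divisible by $p^r$. This series equals
\[
\frac1{A_0}\sum_xe^{-2\pi i(B-1/24)x}\Lambda\Bigl(e^{\pm i\phi}\sin(\alpha+\phi)\,\chi\bigl(\Theta+\tfrac1{24}\bigr)\Psi(\alpha+\phi;\tau+x)\Bigr).
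\]
After multiplication by $\eta(\tau)$, it becomes a finite linear combination of the functions in Theorem \ref{level}. We apply Theorem \ref{katz}, which multiplies the term containing $\Theta^mF_v\,\phi^v$ by $d^{v+2m+1}$. Dividing the result by $d\eta^*/A_0$, we get
\[
\Lambda\Bigl(e^{\pm i\phi}\sin(\alpha+\phi)\,\chi\bigl(d^2\Theta+\tfrac1{24}\bigr)Y(d\phi)\Bigr)\equiv0\pmod{p^r}.
\]
On $q^{-D/24}$ the operator $\chi(d^2\Theta+\frac1{24})$ acts by the unit $\chi(B)$. Thus
\[
\Lambda\bigl(e^{\pm i\phi}\sin(\alpha+\phi)\,y_D(d\phi)\bigr)\equiv0\pmod{p^r}.
\]
The same is true with $-d$ in place of $d$, and $\Lambda$ is invariant under $\phi\mapsto-\phi$. So the last congruence also holds with $\sin(\alpha-\phi)$ in place of $\sin(\alpha+\phi)$. The theorem now follows from the identity
\[
e^{-i\alpha}e^{i\phi}\sin(\alpha+\phi)+e^{i\alpha}e^{i\phi}\sin(\alpha-\phi)=\sin2\alpha .\qedhere
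\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
Sufficiency is contained in Theorem \ref{exist}. Let $p\in\{2,3\}$. If $k=1$, summing \eqref{cong} over $j$ contradicts Radu's theorem. So assume that $k\geq2$, that $t_p\geq3$, and that $(k,t,p^r)$ is admissible for all $r$.

Choose a divisor $\ell$ of $t_p$ that is an odd prime or $4$. For each $r$ there is a progression $An+B_r$ on which \eqref{cong} holds modulo $p^r$, with $\ell$ in place of $t$. On it we also have $\mu_{2K}\equiv0\pmod{p^r}$. Replacing $A$ by a multiple, we may assume that $\ell\mid A$ and $A>B_r$. Passing to a subsequence of the $r$, we may assume that $B_r\equiv B\pmod\ell$ for a fixed $B$. Put
\[
D=\begin{cases}(\ell^2-12\ell+12)/\ell^2,&\text{if }\ell\geq13,\\[2pt] 1/\ell^2,&\text{if }\ell\leq11.\end{cases}
\]
Every integer congruent to $1$ modulo $24$ is a square in $\Z_p^\times$. So there are $d_r\in\Z_p^\times$ with $d_r^2D=1-24B_r$. Let $d\in\Z_p^\times$ be a limit point of the $d_r$.

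In each case below we choose $a$, and find that $y_D$ does not depend on $r$. Since $\sin2\alpha\neq0$, Corollary \ref{first} and Theorem \ref{second} then give
\begin{equation}\label{two}
P_K(d^2D)=0,\qquad\Lambda\bigl(y_D(d\phi)\bigr)=0 .
\end{equation}
The first equation shows that $d$ is algebraic. Through our fixed embedding, we may therefore read \eqref{two} as a pair of equations in $\mathbb C$.

\smallskip\noindent Case 1: $\ell\geq13$. Take $a=1$. For $x=0$ the exponent \eqref{order} is $-D/24$. For $c\geq2$ it is at least $-D/96$ if $\ell\nmid c$, and at least $-1/(24\ell^2)$ if $\ell\mid c$. Only $x=0$ contributes to $y_D$, which is thus a nonzero multiple of $e^{i(1-2/\ell)\phi}$.

By \eqref{two} and \eqref{expo}, $X=(1-2/\ell)d$ is an odd integer. Hence $d^2D>0$, and Theorem \ref{zeros} forces $d^2D=1$. But then
\[
X^2=\frac{(\ell-2)^2}{\ell^2-12\ell+12}
\]
lies strictly between $1$ and $9$, a contradiction.

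\smallskip\noindent Case 2: $\ell\in\{3,4,5,7,11\}$. When $\ell=11$ we require $a\not\equiv\pm1\pmod{11}$. Suppose that $\ell\nmid c$. Then \eqref{order} is positive unless $\ell=11$ and $\beta=1/11$. In that event $c\geq2$, and the exponent is $-1/(24\cdot121c^2)>-D/24$. Among the multiples $c$ of $\ell$, only $c=\ell$ reaches the exponent $-D/24$.

Put $\sigma=d/\ell$, so that $P_K(\sigma^2)=0$. By \eqref{lead}, $y_D(d\phi)$ is a nonzero constant times
\[
\sum_\delta e^{\pi i\vartheta(\delta)}\csc\Bigl(\frac{\pi a\delta}\ell+\sigma\phi\Bigr),\qquad
\vartheta(\delta)=s(\delta,\ell)+\frac{a^2\delta-2Bh}\ell .
\]
Here $\delta$ runs over any reduced residue system modulo $\ell$, and $h\delta\equiv1\pmod\ell$. We have $\vartheta(-\delta)\equiv-\vartheta(\delta)\pmod2$ and $W(-\alpha)=W(\alpha+\pi)=-W(\alpha)$. Pairing $\delta$ with $-\delta$, we turn the second equation of \eqref{two} into
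\[
\sum_{1\leq j<\ell/2}\kappa_jW(\pi j/\ell)=0,
\]
where $|\kappa_j|=|\sin\pi\vartheta(\delta)|$ for $a\delta\equiv j\pmod\ell$.

It remains to choose $a$ so that $\kappa_1$ satisfies the hypothesis of Theorem \ref{nonzero}. In each row of the following table $a\delta\equiv1\pmod\ell$ and $h=a$. The last column lists the classes $B$ modulo $\ell$ for which the hypothesis fails.
\[
\begin{array}{c|c|c|c|c}
\ell&(a,\delta)&s(\delta,\ell)&\vartheta(\delta)&\text{excluded }B\\ \hline
3&(1,1)&1/18&(7-12B)/18&\text{none}\\
4&(1,1)&1/8&(3-4B)/8&\text{none}\\
5&(1,1)&1/5&(2-2B)/5&1\\
5&(2,3)&0&(12-4B)/5&3\\
7&(1,1)&5/14&(7-4B)/14&2,\ 5\\
7&(2,4)&1/14&(33-8B)/14&4,\ 6\\
11&(2,6)&5/22&(53-8B)/22&1,\ 4\\
11&(3,4)&3/22&(75-12B)/22&8,\ 10
\end{array}
\]
Indeed, for $\ell=3,4$ the number $\vartheta(\delta)$ is never an integer. For $\ell=5,7,11$ and $B$ not excluded, $|\kappa_1|$ is at least $\sin\frac\pi5$, $\sin\frac{3\pi}{14}$ and $\sin\frac{3\pi}{22}$, respectively, and these all exceed $0.4$. No class is excluded in both rows belonging to the same $\ell$. Hence some choice of $a$ contradicts Theorem \ref{nonzero}.
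\end{proof}

Theorem \ref{class} rules out high powers of $p$. Low powers can still occur, as we show for the two smallest exceptional values of $t$.

\begin{thm}\label{unb}
Let $(p,t)=(2,3)$ or $(3,4)$. For each $r$ there is an integer $L\geq2$ such that $(k,t,p^r)$ is admissible for every positive multiple $k$ of $L$.
\end{thm}

\begin{proof}
Let $\zeta^t=1$. By \eqref{ncres} and Theorem \ref{model},
\[
\sum_jNC_k(j,t;n)\zeta^j\sim U_0(n)u_0(n)+U_1(n)u_1(n),
\]
where $U_0,U_1$ are polynomials and $u_0,u_1$ are $p$-adically bounded sequences independent of $k$. For $\zeta=1$ we take $u_0(n)=p(n)$ and $u_1=U_1=0$. At $n=-1$ we have $\sigma=\pm5$. By \eqref{resw}, $U_0(-1)$ and $U_1(-1)$ are linear combinations, with coefficients independent of $k$, of the residues
\[
I_k=\Res_{w=1}\Bigl(\frac w{(w-1)^2}\Bigr)^kg(w),\qquad g(w)=\frac{(w-1)(\zeta w-1)}{\zeta^{\pm1}w^5-1}.
\]
The poles $\omega$ of $g$ are simple. They are roots of unity different from $1$, of order prime to $p$, so each $\omega/(\omega-1)^2$ is a $p$-adic unit. As $g(w)=O(w^{-3})$ at infinity, the residue theorem gives
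\[
I_k=-\sum_\omega\Bigl(\frac\omega{(\omega-1)^2}\Bigr)^k\Res_{w=\omega}g,\qquad\sum_\omega\Res_{w=\omega}g=0 .
\]
Thus $I_k$ is divisible by any prescribed power of $p$ once $k$ is a multiple of a suitable $L$. For such $k$, restrict $n$ to the class $-1$ modulo a high power of $p$, and then to a subprogression on which the negligible terms are divisible by $p^r$. There $\sum_jNC_k(j,t;n)\zeta^j\equiv0\pmod{p^r}$ for all $\zeta$ with $\zeta^t=1$. Since $p\nmid t$, Fourier inversion gives \eqref{cong}.
\end{proof}

\end{document}
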